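\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[colorlinks=true, linkcolor=black, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\fH}{\mathfrak H}
\newcommand{\oscrA}{{\overline{\mathscr A}}}
\newcommand{\scrB}{\mathscr B}
\newcommand{\scrC}{\mathscr C}
\newcommand{\scrL}{\mathscr L}
\newcommand{\scrM}{\mathscr M}
\newcommand{\scrP}{\mathscr P}
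\newcommand{\scrZ}{\mathscr Z}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline\otimes}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Gauge theories and Araki--Woods factors]{Classification of the von Neumann algebras of dyadic gauge theories and Jones' actions of Thompson's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brothier and Stottmeister associate a von Neumann algebra of 1+1-dimensional gauge fields with a compact group $G$ and a family of strictly positive probability measures on its dual, indexed by the dyadic rationals. We determine this algebra up to isomorphism for every compact metrizable $G$ and every such family. It is an amplification of an explicit infinite tensor product of type I algebras.

For heat-kernel states on any nontrivial compact connected Lie group, the limit state is faithful if and only if the inverse temperatures are summable, and the algebra is then the hyperfinite III$_1$ factor. We also decide which elements of Thompson's group $V$ act on the algebra, and we show that an action of Thompson's group $T$ forces it to be semifinite.
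\end{abstract}

\maketitle

\section*{Introduction}
Jones showed how to produce actions of Thompson's groups $F<T<V$ from directed systems indexed by binary trees \cite{Jones}. In \cite{BS1}, Brothier and Stottmeister combined this method with Hamiltonian lattice gauge theory. Their input is a compact metrizable group $G$ and a strictly positive probability measure $m_d$ on the unitary dual $\wh G$ for each dyadic rational $d\in\D\subset[0,1)$. Each interval of a dyadic partition carries a copy of $B(L^2(G))$, with a state $\omega_d$ determined by the measure at its left endpoint. Refining the partition gives a limit C*-algebra $\scrM_0$ with a state $\varpi$ and an action $\alpha$ of $V$. The algebra of fields $\scrM$ is the weak closure of $\scrM_0$ in the GNS representation of $\varpi$.

The structure of $\scrM$ is obtained in \cite{BS1} in two situations. If $G$ is abelian and the family is constant, then $\scrM$ is semifinite. If $G$ is the circle and $m_d$ is the heat-kernel measure at inverse temperature $\beta(d)$, with $\beta\in\ell^p(\D)$ for some $p<1/2$, then $\scrM$ is a hyperfinite type III factor and $\varpi$ is faithful \cite[Theorem B]{BS1}. The explicit results of the companion article \cite{BS2} also concern abelian groups, and we know of no later improvement. Four questions are raised in the introduction of \cite{BS1}: whether $\beta\in\ell^1(\D)$ is the right hypothesis, which type III$_\la$ occurs, what happens for nonabelian $G$, and when the Jones action extends to $\scrM$. We answer all four.

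\medskip
The answers are expressed through the following numbers. Write $n_\sigma$ for the dimension of $\sigma\in\wh G$. For probability measures $m,m'$ on $\wh G$, put
$$c(\sigma;m,m'):=\frac1{n_\sigma}\sum_{\pi,\pi'\in\wh G}\dim\Hom_G(\pi',\sigma\ot\pi)\sqrt{m(\pi)m'(\pi')},$$
and let $c_d(\sigma):=c(\sigma;m_d,m_d)$. We say that $\sigma$ is \emph{summable} on a standard dyadic interval (s.d.i.) $I$ if
$$\sum_{d\in I\cap\D}(1-c_d(\sigma))<\infty.$$
Let $N_I$ be the intersection of the kernels of the representations that are summable on $I$. Let $N_d$ be the intersection of the $N_I$ over all s.d.i.\ starting at $d$. These are closed normal subgroups of $G$.

Call two elements of $\wh G$ equivalent at $d$ if their restrictions to $N_d$ have a common constituent, and let $Y_d$ be the set of classes. By Clifford theory, all constituents of $\pi|_{N_d}$ have the same multiplicity $\ell_d(\pi)$. We define
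$$K_{d,\pi}:=\C^{n_\pi\ell_d(\pi)},\qquad A_d:=\bigoplus_{y\in Y_d}B\Big(\bigoplus_{\pi\in y}K_{d,\pi}\Big).$$
Let $\varphi_d$ be the state on $A_d$ whose density is the scalar $m_d(\pi)/\dim K_{d,\pi}$ on each $K_{d,\pi}$. Thus $(A_d,\varphi_d)$ is $(B(L^2(G)),\omega_d)$ when $N_d$ is trivial, and $A_d$ is the group von Neumann algebra when $N_d=G$. Finally, let $\kappa\in\{1,2,\dots,\infty\}$ be the supremum, over all standard dyadic partitions, of the product of the orders $|N_I|$ over the intervals of the partition. We read $\C^\infty$ as $\ell^2$.

\begin{letterthm}\label{theo:A}
For every compact metrizable group $G$ and every strictly positive family $(m_d)_{d\in\D}$,
$$\scrM\simeq B(\C^\kappa)\ovt\bigotimes_{d\in\D}(A_d,\varphi_d).$$
The algebra $\scrM$ is a factor if and only if every $N_d$ is trivial.

The state $\varpi$ is faithful if and only if every $\sigma\in\wh G$ is summable on $[0,1)$. In that case $\scrM$ is the Araki--Woods factor $\bigotimes_{d\in\D}(B(L^2(G)),\omega_d)$.
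\end{letterthm}

The isomorphism comes from the classification of injective factors, and we do not claim that it preserves the states. Already for the circle, every Araki--Woods factor of type II$_\infty$ or III occurs with a faithful state, see Example \ref{ex:all}. Heat-kernel states are much more rigid. We write $R_\infty$ for the hyperfinite III$_1$ factor and $\la$ for the left regular representation.

\begin{letterthm}\label{theo:B}
Let $G$ be a nontrivial compact connected Lie group, and consider the heat-kernel states given by any function $\beta:\D\to\R_{>0}$. Let $U$ be the set of $d\in\D$ such that $\beta$ is summable on $\D\cap[d,d+\delta)$ for some $\delta>0$.
\begin{enumerate}
\item The state $\varpi$ is faithful if and only if $\beta\in\ell^1(\D)$. In that case $\scrM\simeq R_\infty$.
\item If $U\neq\emptyset$, then $\scrM\simeq R_\infty\ovt L^\infty(\wh G^{\D\setminus U},\ot_{d\notin U}m_d)$.
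\item If $U=\emptyset$, then $\scrM\simeq B(\ell^2)\ovt\bigotimes_{d\in\D}(\la(G)'',\omega_d)$. This algebra is of type $\mathrm I_\infty$ if $\sum_d m_d(\{\pi:n_\pi>1\})<\infty$, and of type $\mathrm{II}_\infty$ otherwise.
\end{enumerate}
In particular, $\scrM$ is a factor if and only if $U=\D$.
\end{letterthm}

So summability is exactly the condition for a modular time evolution of $(\scrM,\varpi)$, and the type III$_1$ does not depend on the summable function $\beta$.

It is shown in \cite[Section 3.3]{BS1} that, for certain geometric choices of $\beta$ on the circle, the dyadic rotations act on $\scrM$ while $F$ does not. Our last theorem shows that the second phenomenon is unavoidable. A \emph{step function} on $\D$ is one that is constant on the intervals of some standard dyadic partition.

\begin{letterthm}\label{theo:C}
Let $G$ and $(m_d)$ be as in Theorem \ref{theo:A}.
\begin{enumerate}
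\item For $v\in V$, the automorphism $\alpha(v)$ extends to $\scrM$ if and only if there is a step function $d\mapsto\sigma_d\in\wh G$ with $\sum_{d\in\D}(1-c(\sigma_d;m_d,m_{vd}))<\infty$.
\item If $G$ is infinite and the action of $F$ extends to $\scrM$, then $\varpi$ is not faithful and $\scrM$ is not a factor.
\item If the action of $T$ extends, or if $G$ is connected and the action of $F$ extends, then $\scrM$ is semifinite.
\end{enumerate}
\end{letterthm}

Let us describe the method and its sources. In \cite{BS1} the Fourier transform turns $\scrM$ into a crossed product, to which Kakutani's theorem \cite{Kakutani} applies. This is not available for nonabelian $G$. We decompose the Hilbert space into spin-network sectors, as in \cite{Baez}. On each sector, the modular conjugation of a fine lattice compresses to a scalar multiple of that of a coarse lattice (Lemma \ref{lem:key}). The scalar is a product of numbers $c_d(\sigma)$, which take the place of Kakutani's Hellinger integrals. This identity gives the support of $\varpi$, and then allows us to compare the flow of weights of $\scrM$ with that of a tensor product. One half of the comparison lets an interval shrink to its left endpoint, an idea taken from the proof of ergodicity in \cite[Section 3.3]{BS1}. Theorem \ref{theo:C} also uses the binary tree inside the Schreier graph of $F$ on the dyadic rationals. This tree was described by Savchuk \cite{Savchuk} and used for random walks by Kaimanovich \cite{Kaimanovich} and Mishchenko \cite{Mishchenko}.

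\medskip
Section \ref{sec:prelim} recalls the model and the classification results that we need. Section \ref{sec:support} computes the support of the state. Theorems \ref{theo:A} and \ref{theo:B} are proved in Section \ref{sec:structure}, and Theorem \ref{theo:C} in Section \ref{sec:Thompson}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dyadic partitions and field algebras}
An s.d.i.\ is an interval $[j2^{-n},(j+1)2^{-n})\subset[0,1)$. Sums and products over $d\in I$ run over $I\cap\D$. Finite rooted binary trees $t$ correspond to partitions of $[0,1)$ into s.d.i., and $t\leq s$ means that $s$ refines $t$. We write $\D(t)$ for the set of left endpoints of $t$, and $I_d^t$ for the interval of $t$ starting at $d$. Limits over trees are taken along the cofinal sequence of complete trees.

Compact groups carry their Haar probability measure, and $\la,\rho$ are the left and right regular representations. Put $G_t:=G^{\D(t)}$ and $B_t:=B(L^2(G_t))$. For $t\leq s$, the map $q_t^s:G_s\to G_t$ multiplies, from left to right, the coordinates lying in each interval of $t$. The normal embedding $\iota_t^s:B_t\to B_s$ of \cite{BS1} is given by
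$$\iota_t^s(a\la_g)=(a\circ q_t^s)\la_g,\qquad a\in L^\infty(G_t),\ g\in G_t,$$
where $g$ is extended by the neutral element on $\D(s)\setminus\D(t)$. We usually omit $\iota_t^s$ from the notation. Let $\scrM_0$ be the C*-inductive limit of the $B_t$. In \cite{BS1} a weakly dense C*-subalgebra of each $B_t$ is used. This changes nothing below, since all our states are normal on each $B_t$. The inverse limit of the $G_t$ is a probability space $\oscrA$.

An element $v\in V$ maps the intervals of any fine enough tree $t$ affinely onto those of a tree $t'$. The Jones action $\alpha(v)$ sends $B_t$ to $B_{t'}$ by moving the tensor factor at $d$ to $vd$.

\subsection{States}
For $\pi\in\wh G$, let $\chi_\pi$ be its character and $P_\pi$ the projection of $L^2(G)$ onto the span of its coefficients. The $P_\pi$ are the minimal central projections of $\la(G)''$. Define
$$h_d:=\sum_\pi\frac{m_d(\pi)}{n_\pi^2}P_\pi,\qquad \omega_d:=\Tr(h_d\,\cdot),\qquad \xi_d:=\sum_\pi\sqrt{m_d(\pi)}\,\chi_\pi .$$
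Then $\xi_d\in L^2(G)$ is a central unit vector, $\xi_d(g^{-1})=\overline{\xi_d(g)}$, and $h_d^{1/2}$ is convolution by $\xi_d$. We write $h_t,\omega_t,\xi_t$ for the tensor products over $\D(t)$. The states $\omega_t$ are compatible and define $\varpi$.

Let $\xi,\xi'$ be the vectors attached in this way to strictly positive measures $m,m'$. Then $c(\sigma;m,m')=\langle\chi_\sigma\xi,\xi'\rangle/n_\sigma$, and Schur's lemma gives
\begin{equation}\label{equa:Schur}
\int_G\sigma(g^{-1})\,\xi'(g)\overline{\xi(g)}\,dg=c(\sigma;m,m')\,1,\qquad 0<c(\sigma;m,m')\leq\langle|\xi|,|\xi'|\rangle\leq1.
\end{equation}
We also have $c(\sigma;m,m')=c(\bar\sigma;m',m)$, and
\begin{equation}\label{equa:f}
1-c_d(\sigma)=\int_Gf_\sigma|\xi_d|^2,\qquad f_\sigma(g):=1-\frac{\operatorname{Re}\chi_\sigma(g)}{n_\sigma}=\frac{\|\sigma(g)-1\|_{HS}^2}{2n_\sigma}.
\end{equation}

\subsection{Cores and injective algebras}\label{sec:core}
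We refer to \cite{Takesaki} for the facts in this subsection. Let $\varphi$ be a faithful normal state on $M$, with modular group $\theta$ and centralizer $M_\varphi$. The core $\wt M=M\rtimes_\theta\R$ is generated by $M$ and unitaries $u_r$ implementing $\theta_r$. We identify $\{u_r\}''$ with $L^\infty(\R)$, so that $u_r$ is the function $e^{irw}$. The canonical trace $\tau$ of $\wt M$ restricts to $e^{-w}dw$ on $L^\infty(\R)$, and
\begin{equation}\label{equa:trace}
\tau(b\psi)=\varphi(b)\tau(\psi)\qquad\text{for } b\in M \text{ and } \tau\text{-integrable }\psi\in L^\infty(\R).
\end{equation}
The flow of weights is the dual action on $Z(\wt M)$. Its fixed point algebra is $Z(M)$.

The core is the fixed point algebra of an action of $\R$ on $M\ovt B(L^2(\R))$, in which $L\subset M_\varphi$ sits as $L\ot1$. Hence $L'\cap\wt M=(L'\cap M)\rtimes_\theta\R$. In particular,
\begin{equation}\label{equa:centre}
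L,\scrZ\subset M_\varphi\ \text{ and }\ L'\cap M\subset\scrZ\quad\Longrightarrow\quad Z(\wt M)\subset\scrZ\ovt L^\infty(\R).
\end{equation}

\begin{theo}\label{theo:class}\cite{Connes,Krieger,Haagerup}
Let $M_1,M_2$ be injective von Neumann algebras with separable predual and without type I summand. Suppose that there is an isomorphism of their flows of weights which matches their largest finite central projections. Then $M_1\simeq M_2$.
\end{theo}

For factors, this is the classification of injective factors. The general case follows by central decomposition. Indeed, the core and its center decompose fibrewise \cite{Sutherland}, so almost all pairs of fibres are isomorphic, and then so are the direct integrals \cite[Section IV.8]{Takesaki}. We shall use that a von Neumann algebra generated by an increasing sequence of type I subalgebras is injective.

\section{Gauge theory: the support of the state}\label{sec:support}

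\subsection{The GNS representation}
The GNS space $\fH_t$ of $\omega_t$ is the space of Hilbert--Schmidt operators on $L^2(G_t)$, with cyclic vector $\Omega=h_t^{1/2}$. We identify the operator with kernel $k$ with the function $(x,z)\mapsto k(x,z^{-1}x)$. Then $\fH_t=L^2(G_t)\ot H_t$, where $H_t$ is a second copy of $L^2(G_t)$, and $\Omega=1\ot\xi_t$. The algebra $B_t$ and its modular conjugation $J_t$ act by
$$(a\la_g\zeta)(x,z)=a(x)\zeta(g^{-1}x,g^{-1}z),\qquad (J_t\zeta)(x,z)=\overline{\zeta(z^{-1}x,z^{-1})}.$$
We write $\Delta_t$ for the modular operator. For $t\leq s$, the isometry $\fH_t\to\fH_s$ sending $\zeta$ to
$$(x,z)\mapsto\zeta(q_t^s(x),z|_{\D(t)})\prod_{e\in\D(s)\setminus\D(t)}\xi_e(z_e)$$
preserves $\Omega$ and intertwines the actions of $B_t$. The GNS space of $\varpi$ is therefore
$$\fH=L^2(\oscrA)\ot H,\qquad H:=\bigotimes_{d\in\D}(L^2(G),\xi_d).$$
The projection $E_t$ onto $\fH_t\subset\fH$ commutes with $B_t$.

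For $\sigma=(\sigma_d)\in\wh{G_t}$ we define the sector
$$\fH_t(\sigma):=P_\sigma L^2(G_t)\ot H_t,\qquad B_t(\sigma):=\{b\in B_t:\ b\Omega\in\fH_t(\sigma)\}.$$
Conjugating a Hilbert--Schmidt operator by $\rho_g$ translates the variable $x$ on the right. So $B_t(\sigma)$ is the $\sigma$-isotypic subspace of $B_t$ for $\Ad\rho$. It is a $\la(G_t)''$-bimodule, $B_t(\sigma)^*=B_t(\bar\sigma)$, and $J_t\fH_t(\sigma)=\fH_t(\bar\sigma)$. It contains $a\la_g$ for every coefficient $a$ of $\sigma$. Since the measures are strictly positive, $B_t(\sigma)\Omega$ is dense in $\fH_t(\sigma)$.

We extend $\sigma$ to a step function by $\sigma_e:=\sigma_d$ for $e\in I_d^t$, and write $\sigma^s\in\wh{G_s}$ for its restriction to $\D(s)$. Then $\fH_t(\sigma)\subset\fH_s(\sigma^s)$. Put
$$\ga_t^s(\sigma):=\prod_{e\in\D(s)\setminus\D(t)}c_e(\sigma_e),\qquad \ga_t(\sigma):=\lim_s\ga_t^s(\sigma).$$
These numbers do not change when $\sigma$ is replaced by $\bar\sigma$.

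\begin{lemma}\label{lem:key}
For $t\leq s$ and $\zeta\in\fH_t(\sigma)$ we have $E_tJ_s\zeta=\ga_t^s(\sigma)J_t\zeta$. Consequently, for $b\in B_t(\sigma)$,
\begin{equation}\label{equa:half}
\langle\Delta_s^{1/2}b\Omega,b\Omega\rangle=\ga_t^s(\sigma)\langle\Delta_t^{1/2}b\Omega,b\Omega\rangle.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\zeta=a\ot\eta$, with $a$ a coefficient of $\sigma$. Writing $z_0=z|_{\D(t)}$, we have
$$(J_s\zeta)(x,z)=\overline{a(q_t^s(z^{-1}x))\,\eta(z_0^{-1})}\prod_{e\in\D(s)\setminus\D(t)}\xi_e(z_e).$$
To project onto $L^2(G_s)\ot H_t$, we multiply by $\prod_e\overline{\xi_e(z_e)}$ and integrate over the variables $z_e$ with $e\notin\D(t)$. The interval $I_d^t$ contributes an entry of the matrix
$$\sigma_d(z_d^{-1}x_d\,z_{e_1}^{-1}x_{e_1}\cdots z_{e_k}^{-1}x_{e_k}),$$
where $d<e_1<\dots<e_k$ are the points of $\D(s)\cap I_d^t$. Each $z_{e_i}$ occurs once, so by \eqref{equa:Schur} the integration replaces $\sigma_d(z_{e_i}^{-1})$ by the scalar $c_{e_i}(\sigma_d)$. The result is
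$$\ga_t^s(\sigma)\,\overline{a(z_0^{-1}q_t^s(x))\,\eta(z_0^{-1})}=\ga_t^s(\sigma)J_t\zeta,$$
which already lies in $\fH_t$. Formula \eqref{equa:half} follows because $\Delta_s^{1/2}b\Omega=J_sb^*\Omega$.
\end{proof}

\subsection{The support projection}

\begin{lemma}\label{lem:N}
A representation $\sigma\in\wh G$ is summable on $I$ if and only if it is trivial on $N_I$. It is trivial on $N_d$ if and only if it is summable on some s.d.i.\ starting at $d$.
\end{lemma}

\begin{proof}
By \eqref{equa:f}, summability on $I$ means that
$$\sum_{d\in I}\int_G\|\sigma(g)-1\|^2|\xi_d(g)|^2dg<\infty,$$
with the operator norm. This condition passes to conjugates, tensor products and subrepresentations. The coefficients of the summable representations thus span a unital $*$-algebra that separates the points of $G/N_I$. It is dense in $C(G/N_I)$, so by Schur orthogonality every irreducible representation of $G/N_I$ is summable. The same argument applies to the increasing union of these sets over the s.d.i.\ starting at $d$.
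\end{proof}

Put $N_t:=\prod_{d\in\D(t)}N_{I_d^t}\subset G_t$, so that $\kappa=\sup_t|N_t|$. We call $\sigma\in\wh{G_t}$ summable if it is trivial on $N_t$. By Lemma \ref{lem:N}, this is equivalent to $\ga_t(\sigma)>0$. In that case $\sigma^s$ is summable for all $s\geq t$, and $\ga_s(\sigma^s)\to1$.

Let $p\in\scrM$ be the support of $\varpi$, that is, the projection onto $\overline{\scrM'\Omega}$.

\begin{proposition}\label{prop:support}
The projection $p$ is the identity on $\fH_t(\sigma)$ if $\sigma$ is summable, and it vanishes on $\fH_t(\sigma)$ otherwise.
\end{proposition}

\begin{proof}
Suppose that $\ga_t(\sigma)=0$. Take $b\in B_t(\sigma)$ and a contraction $y\in\scrM'$. The operator $E_syE_s$ commutes with $B_s$ on $\fH_s$. Hence $E_sy\Omega=J_sy_s^*\Omega=\Delta_s^{1/2}y_s\Omega$ for some contraction $y_s\in B_s$. The Cauchy--Schwarz inequality and \eqref{equa:half} give, for $s\geq t$,
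$$|\langle b\Omega,y\Omega\rangle|^2\leq\langle\Delta_s^{1/2}b\Omega,b\Omega\rangle\langle\Delta_s^{1/2}y_s\Omega,y_s\Omega\rangle\leq\ga_t^s(\sigma)\|b\|^2.$$
The right side tends to zero, so $pb\Omega=0$.

Now suppose that $\sigma$ is summable. Fix $s\geq t$ and $b\in B_s(\bar\sigma^s)$, and put $\zeta:=J_sb\Omega$. Let $y$ be a weak cluster point of the bounded sequence $J_{s'}bJ_{s'}E_{s'}$, $s'\geq s$. The term of index $s'$ commutes with $B_{s'}$, so $y\in\scrM'$. We have $\|y\Omega\|\leq\|\zeta\|$, and $E_sy\Omega=\ga_s(\sigma^s)\zeta$ by Lemma \ref{lem:key}. Therefore
$$\ga_s(\sigma^s)\|\zeta\|^2=\langle y\Omega,\zeta\rangle=\langle y\Omega,p\zeta\rangle\leq\|\zeta\|\,\|p\zeta\|.$$
These vectors $\zeta$ are dense in $\fH_s(\sigma^s)$, which contains $\fH_t(\sigma)$. So $\|p\zeta\|\geq\ga_s(\sigma^s)\|\zeta\|$ for all $\zeta\in\fH_t(\sigma)$ and all $s\geq t$. Letting $s$ tend to infinity finishes the proof.
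\end{proof}

Define
$$B_t^\flat:=\rho(N_t)'\subset B_t,\qquad \scrP:=p\scrM p.$$
Averaging $\Ad\rho$ over $N_t$ shows that $B_t^\flat$ is generated by $L^\infty(G_t/N_t)$ and $\la(G_t)$. These algebras increase with $t$, and $B_t^\flat$ contains $B_t(\sigma)$ when $\sigma$ is summable.

\begin{corollary}\label{cor:corner}
The algebras $B_t^\flat$ commute with $p$, and the algebras $B_t^\flat p$ generate $\scrP$. Moreover, $\scrM\simeq B(\C^\kappa)\ovt\scrP$. The state $\varpi$ is faithful if and only if every $\sigma\in\wh G$ is summable on $[0,1)$.
\end{corollary}

\begin{proof}
The last statement is immediate from Proposition \ref{prop:support}. The proposition also shows that $p\fH$ is the closure of $\bigcup_tB_t^\flat\Omega$, so $p$ commutes with each $B_t^\flat$.

Let $\scrB\subset L^\infty(\oscrA)$ be generated by the algebras $L^\infty(G_t/N_t)$. Let $E_\scrB$ be the conditional expectation onto it and $e_\scrB$ the corresponding projection of $L^2(\oscrA)$. By the proposition, $p=e_\scrB\ot1$, and $E_\scrB$ restricts on $L^\infty(G_t)$ to the average over $N_t$. Thus $pa\la_gp=E_\scrB(a)\la_gp\in B_t^\flat p$ for $a\in L^\infty(G_t)$ and $g\in G_t$. This proves that the $B_t^\flat p$ generate $\scrP$.

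The commutant $\scrB'$ on $L^2(\oscrA)$ is generated by $L^\infty(\oscrA)$ and $e_\scrB$, so $\scrB'\ot1\subset\scrM$. A Borel section identifies $G_t$ with $(G_t/N_t)\times N_t$ as a measure space. An orthonormal basis of $L^2(N_t)$ made of bounded functions then gives $a_i\in L^\infty(G_t)$ with $E_\scrB(\bar a_ia_j)=\delta_{ij}$. Hence $\scrB$ has uniform multiplicity $\dim L^2(N_t)$ on the closed span of $\scrB L^2(G_t)$. These subspaces increase to $L^2(\oscrA)$, so $\scrB'$ is homogeneous of type I$_\kappa$. The projection $e_\scrB$ is abelian in $\scrB'$, with central support $1$. Therefore $1$ is a sum of $\kappa$ projections equivalent to $p$ in $\scrM$.
\end{proof}

\section{Gauge theory: the structure of the von Neumann algebra}\label{sec:structure}

We now work in $\scrP$, on which $\varpi$ is faithful, and we identify $B_t^\flat$ with $B_t^\flat p$. Let $\Delta$ be the modular operator of $(\scrP,\Omega)$ on $p\fH$. Since $h_t\in B_t^\flat$, the modular operator of $B_t^\flat$ is the restriction of $\Delta_t$ to $p\fH_t$.

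\subsection{The modular operator and the convolution part}
The first assertion of the next lemma goes back to Araki \cite{Araki}. We include its short proof.

\begin{lemma}\label{lem:modular}
If $b\in B_t^\flat$ and $\psi$ is bounded and continuous on $(0,\infty)$, then $\psi(\Delta_s)b\Omega\to\psi(\Delta)b\Omega$. If $b\in B_t(\sigma)$ with $\sigma$ summable, then
\begin{equation}\label{equa:halflimit}
\langle\Delta^{1/2}b\Omega,b\Omega\rangle=\ga_t(\sigma)\langle\Delta_t^{1/2}b\Omega,b\Omega\rangle.
\end{equation}
\end{lemma}

\begin{proof}
The graphs of the closed Tomita operators of the $B_s^\flat$ increase. By Kaplansky's density theorem, their union is dense in the graph of the Tomita operator of $\scrP$. So the projections onto these graphs converge strongly. Taking upper left corners gives $(1+\Delta_s)^{-1}E_s\to(1+\Delta)^{-1}$ strongly on $p\fH$. The limit has neither $0$ nor $1$ as an eigenvalue, and the first assertion follows by functional calculus.

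In particular, the spectral measures of the $\Delta_s$ in the vector $b\Omega$ converge weakly to that of $\Delta$. All of them have first moment $\|b^*\Omega\|^2$, so their moments of order $1/2$ converge. Now \eqref{equa:half} gives \eqref{equa:halflimit}.
\end{proof}

Let $\scrL\subset\scrP$ be generated by all the $\la(G_t)$. Since $\la(G_t)$ commutes with $h_s$ for $s\geq t$, the algebra $\scrL$ lies in the centralizer of $\varpi$. We have
$$(\scrL,\varpi)\simeq\bigotimes_{d\in\D}(\la(G)'',\omega_d),\qquad \scrZ:=Z(\scrL)\simeq L^\infty(\wh G^{\D},\ot_dm_d).$$

\begin{lemma}\label{lem:relcom}
We have $\scrL'\cap\scrP=\scrZ$.
\end{lemma}

\begin{proof}
For $g\in G_s$, the map $b\Omega\mapsto\la_gb\la_g^*\Omega$ defines a unitary $W_g$ of $\fH$. On $\fH_{s'}$ with $s'\geq s$, it is induced by the transformation $(x,z)\mapsto(gx,gzg^{-1})$. If $y\in\scrL'\cap\scrP$, then $\zeta:=y\Omega$ is fixed by every $W_g$.

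For $t\leq s$, let $\zeta_{s,t}$ be the projection of $\zeta$ onto $L^2(G_s)\ot H_t$. If $g\in G_s$ is trivial on $\D(t)$, then $W_g$ preserves this subspace and acts on it by translating $x$ only. So $\zeta_{s,t}$ depends on $x\in G_s$ only through the coordinates $x_d$ with $d\in\D(t)$.

Choose $s'\geq s$ that properly subdivides every interval of $s$. For $x\in G_{s'}$, the variable $(x_d)_{d\in\D(t)}$ is independent of $q_s^{s'}(x)$, by invariance of the Haar measure. As $\zeta_{s,t}$ is the conditional expectation of $\zeta_{s',t}$ given $q_s^{s'}$, it does not depend on $x$ at all. Thus $\zeta\in1\ot H=\overline{\scrL\Omega}$. There is a $\varpi$-preserving conditional expectation onto $\scrL$, so $y\in\scrL$.
\end{proof}

\subsection{The tensor product model}
Put $A_d^+:=\rho(N_d)'\subset B(L^2(G))$, with the state $\omega_d$. By Lemma \ref{lem:N}, it is generated by the increasing family of algebras $\rho(N_{I_d^t})'$.

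\begin{lemma}\label{lem:model}
There is a state-preserving embedding $A_d\subset A_d^+$ whose image contains $\la(G)''$, and under which the projection onto $K_{d,\pi}$ is $P_\pi$. Moreover, $A_d^+$ is generated by $A_d$ and $Z(A_d^+)$.
\end{lemma}

\begin{proof}
Let $V_\pi$ be the space of $\pi$. The Peter--Weyl theorem gives
$$A_d^+=\bigoplus_{\nu\in\wh{N_d}}B(K_\nu),\qquad K_\nu:=\bigoplus_{\pi\in\wh G}\overline{V_\pi}\ot\Hom_{N_d}(\nu,\pi).$$
The automorphisms $\Ad\rho_g$ fix $\la(G)''$ pointwise and permute these summands according to the conjugation action of $G$ on $\wh{N_d}$. The orbits are finite and correspond to the classes in $Y_d$. Pick one $\nu$ in each orbit. Then $B(K_\nu)$ is the corresponding summand of $A_d$. We embed it by $b\mapsto\sum_i\rho_{g_i}b\rho_{g_i}^*$, where the $g_i$ represent the cosets of the stabilizer of $\nu$.

The image contains $\la(G)''$ and generates $A_d^+$ together with $Z(A_d^+)$. The state $\omega_d$ vanishes on $P_\pi A_dP_{\pi'}$ for $\pi\neq\pi'$. On $P_\pi A_dP_\pi=B(K_{d,\pi})$ it is a trace of mass $m_d(\pi)$. So it restricts to $\varphi_d$.
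\end{proof}

We obtain inclusions
$$\scrL\subset A:=\bigotimes_{d\in\D}(A_d,\varphi_d)\subset A^+:=\bigotimes_{d\in\D}(A_d^+,\omega_d).$$
We write $\varphi$ for the product state. The modular groups of $A$ and $A^+$ both act as $\Ad h_d^{ir}$ on the factor at $d$.

Since $B_t^\flat=\bigotimes_{d\in\D(t)}\rho(N_{I_d^t})'$, there is an obvious embedding $j_t:B_t^\flat\to A^+$. It preserves the states, intertwines the modular groups, and is the identity on $\la(G_t)''$. The images of the $j_t$ generate $A^+$. However, $j_s\circ\iota_t^s$ differs from $j_t$ in general.

\subsection{Comparison of the flows of weights}
The algebra $\scrC:=\scrZ\ovt L^\infty(\R)$ embeds in each of the cores $\wt\scrP$, $\wt A$ and $\wt{A^+}$. The trace and the dual action restrict to $\scrC$ in the same way in all three. Let $\scrZ_0\subset\scrZ$ be the union of the centers of the $\la(G_t)''$.

\begin{lemma}\label{lem:transfer}
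Let $(M_1,\phi_1)$ and $(M_2,\phi_2)$ be the pairs $(\scrP,\varpi)$ and $(A^+,\varphi)$, in either order. Let $b\in M_1$, and let $(b_n)$ be a bounded sequence in $M_2$ such that
\begin{equation}\label{equa:corr}
\phi_2(b_n^*\,y\,\theta_r(b_n)\,y')\longrightarrow\phi_1(b^*\,y\,\theta_r(b)\,y')\qquad\text{for all } r\in\R,\ y,y'\in\scrZ_0.
\end{equation}
Then $b$ commutes in $\wt{M_1}$ with $\scrC\cap Z(\wt{M_2})$.
\end{lemma}

\begin{proof}
The bilinear form $\Phi_b(f,f'):=\tau(b^*fbf')$ on $L^2(\scrC,\tau)$ has norm at most $\|b\|^2$. Take $y,y'\in\scrZ_0$ and $\psi,\psi'\in C_c^\infty(\R)$, and write $\psi=\int\wh\psi(r)u_r\,dr$ with $\wh\psi$ integrable. By \eqref{equa:trace},
$$\Phi_b(y\psi,y'\psi')=\int_\R\wh\psi(r)\,\tau(u_r\psi')\,\phi_1(b^*y\theta_r(b)y')\,dr.$$
The same formula holds for $b_n$ in $\wt{M_2}$. By dominated convergence, $\Phi_{b_n}\to\Phi_b$ on these pairs. The elements $y\psi$ span a dense subspace and the forms are uniformly bounded, so the convergence holds on all pairs.

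Let $f\in\scrC\cap Z(\wt{M_2})$ be a projection. Let $f_1\leq f$ and $f_2\leq1-f$ be projections of finite trace in $\scrC$. Then $\Phi_{b_n}(f_1,f_2)=0$ for all $n$, so $\|f_1bf_2\|_2^2=\Phi_b(f_1,f_2)=0$. Hence $fb(1-f)=0$. Likewise $(1-f)bf=0$.
\end{proof}

\begin{proposition}\label{prop:flow}
The centers of $\wt\scrP$ and $\wt A$ are contained in $\scrC$, and they are equal.
\end{proposition}

\begin{proof}
The inclusion $Z(\wt\scrP)\subset\scrC$ follows from Lemma \ref{lem:relcom} and \eqref{equa:centre}. The centralizer of $\varphi_d$ contains $\bigoplus_\pi B(K_{d,\pi})$, whose relative commutant in $A_d$ is generated by the $P_\pi$. The tensor product of these subalgebras thus has relative commutant $\scrZ$ in $A$, and $Z(\wt A)\subset\scrC$. By Lemma \ref{lem:model}, $\wt{A^+}$ is generated by $\wt A$ and central elements. Therefore $Z(\wt A)=\scrC\cap Z(\wt{A^+})$. Since $\scrC$ commutes with the $u_r$, it remains to verify \eqref{equa:corr} for a generating set of elements $b$, in each of the two directions.

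\smallskip
First take $b\in B_t^\flat\subset\scrP$, and put $b_s:=j_s(\iota_t^s(b))\in A^+$. For $y,y'\in\scrZ_0$ and $s$ large,
$$\varphi(b_s^*y\theta_r(b_s)y')=\langle\Delta_s^{ir}b\Omega,\,y^*by'^*\Omega\rangle,$$
where we used that $y'$ lies in the centralizer. By Lemma \ref{lem:modular}, this converges to
$$\langle\Delta^{ir}b\Omega,\,y^*by'^*\Omega\rangle=\varpi(b^*y\theta_r(b)y').$$
Lemma \ref{lem:transfer} gives $Z(\wt A)\subset Z(\wt\scrP)$.

\smallskip
Conversely, take $b\in B_t(\sigma)$ with $\sigma$ summable, such that $b=P_\pi bP_{\pi'}$ for some $\pi,\pi'\in\wh{G_t}$. As the data vary, the elements $j_t(b)$ generate $A^+$. There is $\mu>0$ with $h_t^{ir}bh_t^{-ir}=\mu^{ir}b$ for all $r$. For $s\geq t$ put
$$b_s:=b\ot1\in B_s^\flat\subset\scrP,$$
using the ordinary tensor product decomposition of $B_s$, so that $j_s(b_s)=j_t(b)$. Then $\Delta_sb_s\Omega=\mu\, b_s\Omega$ and $\|b_s\Omega\|=\|b\Omega\|$. Moreover, $b_s$ belongs to $B_s(\sigma\ot1)$, and
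$$\ga_s(\sigma\ot1)=\prod_{d\in\D(t)}\ \prod_{e\in I_d^s\setminus\{d\}}c_e(\sigma_d)\longrightarrow1,$$
because $\sigma_d$ is summable on $I_d^t$ and the intervals $I_d^s$ shrink to $\{d\}$. We have $\|\Delta^{1/2}b_s\Omega\|^2=\|b_s^*\Omega\|^2=\mu\|b\Omega\|^2$. Together with \eqref{equa:halflimit}, this gives
$$\|(\Delta^{1/2}-\mu^{1/2})b_s\Omega\|^2=2\mu\,(1-\ga_s(\sigma\ot1))\,\|b\Omega\|^2\longrightarrow0.$$
Hence $\|(\Delta^{ir}-\mu^{ir})b_s\Omega\|\to0$ for every $r$. It follows that
$$\varpi(b_s^*y\theta_r(b_s)y')-\mu^{ir}\varpi(b_s^*yb_sy')\longrightarrow0.$$
For $s$ large, the second term equals $\varphi(j_t(b)^*y\,\theta_r(j_t(b))\,y')$, since $j_s$ preserves the state and fixes $y,y'$. Lemma \ref{lem:transfer} gives $Z(\wt\scrP)\subset Z(\wt A)$.
\end{proof}

\subsection{The structure theorem}
Taking fixed points of the dual action in Proposition \ref{prop:flow}, we get
$$Z(\scrP)=Z(A)=L^\infty(Y),\qquad Y:=\prod_{d\in\D}Y_d,$$
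where $Y_d$ carries the image of $m_d$. It remains to examine the semifinite parts.

\begin{lemma}\label{lem:finite}
The algebras $\scrP$ and $A$ have the same finite central projections.
\end{lemma}

\begin{proof}
Let $f$ be a central projection such that $f\scrP$ is finite, and choose a faithful normal finite trace $\tau_0$ on $f\scrP$. Write $\varpi=\tau_0(k\,\cdot)$ on $f\scrP$. The elements $k^{-ir}u_rf$ are central in $\wt\scrP$. By Proposition \ref{prop:flow} they lie in $\scrC$ and are central in $\wt A$. So $k$ is affiliated with $f\scrZ$, and the modular group of $\varphi$ on $fA$ is $\Ad k^{ir}$. Thus $\varphi(k^{-1}\cdot)$ is a faithful normal trace on $fA$. Its mass is $\varpi(k^{-1}f)=\tau_0(f)<\infty$. The argument is symmetric in $\scrP$ and $A$.
\end{proof}

\begin{lemma}\label{lem:typeI}
If $N_d\neq G$ for some $d$, then neither $\scrP$ nor $A$ has a type I summand.
\end{lemma}

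\begin{proof}
Disintegrate over $Y$. For almost every $y$, the fibre $\scrL_y$ lies in the centralizer of a faithful normal state of $\scrP_y$, and also of $A_y$. The centralizer of a faithful normal state on a type I factor is a direct sum of matrix algebras, and has no diffuse subalgebra. So it suffices to prove that $\scrL_y$ is almost surely diffuse. We have
$$\scrL_y\simeq\bigotimes_{e\in\D}\ \bigoplus_{\pi\in y_e}M_{n_\pi}(\C),$$
where the trace gives the summand $\pi$ the conditional mass $m_e(\pi\mid y_e)$.

By assumption, some nontrivial $\sigma$ is summable on some s.d.i.\ $I$. For $e\in I$, the representation $\sigma$ is trivial on $N_e$, so tensoring by $\sigma$ preserves the classes in $Y_e$. Therefore $c_e(\sigma)$ is the expectation of the random variable
$$c_{e,y}:=c\big(\sigma;m_e(\cdot\mid y_e),m_e(\cdot\mid y_e)\big)\in[0,1].$$
Since $\sum_{e\in I}(1-c_e(\sigma))<\infty$, almost surely $c_{e,y}>1/2$ for all but finitely many $e\in I$.

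Suppose that the tensor factor at $e$ has a minimal projection of trace greater than $19/20$. Then $m_e(\pi\mid y_e)>19/20$ for some one-dimensional $\pi$. The unit vector $\xi$ attached to the conditional measure then satisfies $\|\xi-\chi_\pi\|_2\leq1/4$. Since $\int\chi_\sigma|\chi_\pi|^2=\int\chi_\sigma=0$, we get $c_{e,y}\leq2\|\xi-\chi_\pi\|_2\leq1/2$. Thus, almost surely, infinitely many tensor factors have all their minimal projections of trace at most $19/20$. It follows that $\scrL_y$ is diffuse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:A}]
If $N_d=G$ for all $d$, then $N_I=G$ for all $I$, and $\scrP=\scrL=A$. Otherwise, note that $\scrP$ and $A$ are injective with separable predual. Proposition \ref{prop:flow} and Lemmas \ref{lem:finite} and \ref{lem:typeI} allow us to apply Theorem \ref{theo:class}, which gives $\scrP\simeq A$. Corollary \ref{cor:corner} now yields the isomorphism of the theorem and the criterion for faithfulness. In the faithful case all the $N_I$ are trivial, so $\kappa=1$ and $A_d=B(L^2(G))$.

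Finally, $\scrM$ is a factor if and only if each $Y_d$ is a point. This means that $N_d$ acts trivially in every irreducible representation of $G$, that is, $N_d$ is trivial.
\end{proof}

\begin{example}\label{ex:all}
Let $G$ be the circle, and enumerate $\D$ by $j\geq1$. Let $M=\bigotimes_j(M_{k_j}(\C),\phi_j)$ be an Araki--Woods factor of type II$_\infty$ or III. Define a probability measure $m_j'$ on $\Z$ by spreading the eigenvalues of $\phi_j$ uniformly over disjoint blocks of $2^j$ consecutive integers. Then
$$\sum_n\sqrt{m_j'(n)m_j'(n+1)}\geq1-2^{-j}.$$
Choose strictly positive measures $m_j$ with $\|\sqrt{m_j}-\sqrt{m'_j}\|_2\leq2^{-j}$. The identity character is faithful and summable on $[0,1)$, so $\varpi$ is faithful.

A summable perturbation of the reference vectors does not change an infinite tensor product. So $\scrM$ is an infinite factor with a corner isomorphic to $M\ovt R$, where $R$ is the hyperfinite II$_1$ factor. By Theorem \ref{theo:class}, $\scrM\simeq M$.
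\end{example}

\subsection{Heat-kernel states}
Let $G$ be a compact connected Lie group of dimension $n\geq1$, with a bi-invariant metric and Laplacian $\Delta_G$. Let $k_\beta$ be the kernel of $e^{\beta\Delta_G/2}$. The heat-kernel state $\omega^\beta$ has density $e^{\beta\Delta_G/2}/k_\beta(1)$, and the corresponding vector is
$$\xi^\beta=k_{\beta/2}/\sqrt{k_\beta(1)}.$$
We take $\omega_d=\omega^{\beta(d)}$. Writing $|g|$ for the distance to the identity, we use the Gaussian bounds \cite{LiYau}
\begin{equation}\label{equa:Gauss}
C^{-1}\beta^{-n/2}e^{-C|g|^2/\beta}\leq k_\beta(g)\leq C\beta^{-n/2}e^{-|g|^2/(C\beta)},\qquad 0<\beta\leq1.
\end{equation}

\begin{lemma}\label{lem:heat}
A nontrivial $\sigma\in\wh G$ is summable on $I$ if and only if $\sum_{d\in I}\beta(d)<\infty$.
\end{lemma}

\begin{proof}
By \eqref{equa:f}, it suffices to show that $\epsilon(\beta):=\int f_\sigma|\xi^\beta|^2$ lies between two positive multiples of $\min(\beta,1)$. We always have $\epsilon(\beta)\leq1$. Near the identity,
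$$f_\sigma(\exp X)=\frac{\|d\sigma(X)\|_{HS}^2}{2n_\sigma}+O(|X|^3),$$
and $d\sigma\neq0$ because $G$ is connected. The upper bound for $\beta\leq1$ follows from $f_\sigma(g)=O(|g|^2)$ and \eqref{equa:Gauss}.

For the lower bound, \eqref{equa:Gauss} shows that $|\xi^\beta|^2$ is at least a constant times $\beta^{-n/2}$ on the ball of radius $\sqrt\beta$. Integrating over this ball bounds $\epsilon(\beta)$ below by a positive multiple of $\beta$, for $\beta$ smaller than some $\beta_0$. For $\beta\geq\beta_0$, the semigroup property gives $|\xi^\beta|^2\geq(\min k_{\beta_0/2})^2/k_{\beta_0}(1)>0$, while $\int f_\sigma=1$.
\end{proof}

We recall the criterion of Araki and Woods \cite{AW} for a tensor product of type I factors with faithful states. Let $0<x<1$. Suppose that, for all large $j$, one can choose finitely many disjoint pairs $(\mu,\mu')$ in the eigenvalue list of the $j$th state, such that $\mu'/\mu\to x$ uniformly as $j\to\infty$, and such that the sum of all the chosen $\mu$ diverges. Then $x$ belongs to the asymptotic ratio set. If this holds for every $x\in(0,1)$, the tensor product is $R_\infty$.

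\begin{lemma}\label{lem:III1}
If $\beta_j\to0$, then $\bigotimes_j(B(L^2(G)),\omega^{\beta_j})\simeq R_\infty$.
\end{lemma}

\begin{proof}
Let $(w_i)$ be the eigenvalues of $-\Delta_G/2$, with multiplicity. By Weyl's law, the number of $w_i\leq w$ is asymptotic to a positive multiple of $w^{n/2}$. Fix $0<\delta<r$. There is $a>0$ such that, for small $\beta$, each of the intervals $[1,1+\delta]$ and $[1+r,1+r+\delta]$ contains at least $a\beta^{-n/2}$ of the numbers $\beta w_i$. Pair off $\lceil a\beta^{-n/2}\rceil$ indices from the first interval with indices from the second.

The eigenvalues $e^{-\beta w_i}/k_\beta(1)$ in each pair have ratio in $[e^{-r-\delta},e^{-r+\delta}]$. By \eqref{equa:Gauss}, those coming from the first interval have total mass at least $ae^{-1-\delta}/C$, which does not depend on $\beta$. Now let $\delta=\delta_j$ tend to zero so slowly that these masses have a divergent sum. The criterion applies with $x=e^{-r}$, for every $r>0$.
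\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:B}]
By Lemma \ref{lem:heat}, $N_I$ is trivial if $\beta$ is summable on $I$, and $N_I=G$ otherwise. So $A_d=B(L^2(G))$ for $d\in U$, and $A_d=\la(G)''$ for $d\notin U$. The criteria for faithfulness and factoriality follow from Theorem \ref{theo:A}.

If $U\neq\emptyset$, then $\beta$ is summable on some s.d.i.\ $I$, and $I\cap\D\subset U$. By Lemma \ref{lem:III1}, the tensor factors over $I$ give $R_\infty$. Thus $\scrM\simeq R_\infty\ovt M$, where $M$ is injective with center $L^\infty(\wh G^{\D\setminus U},\ot_{d\notin U} m_d)$. The tensor product of $R_\infty$ with any factor is of type III$_1$. Theorem \ref{theo:class} therefore gives $\scrM\simeq R_\infty\ovt Z(M)$. This proves (2) and completes (1).

If $U=\emptyset$, then $\kappa=\infty$ and $A=\scrL$. The fibre of $\scrL$ over $(\pi_d)\in\wh G^\D$ is the tracial tensor product $\bigotimes_dM_{n_{\pi_d}}(\C)$. It is of type I if only finitely many $n_{\pi_d}$ exceed $1$, and of type II$_1$ otherwise. The Borel--Cantelli lemmas give (3).
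\end{proof}

\section{Actions of Thompson's groups}\label{sec:Thompson}

We return to an arbitrary compact metrizable group $G$.

\subsection{Quasi-equivalence of states}
Let $(m'_d)$ be a second strictly positive family, with associated objects $\xi'_d$, $h'_t$ and $\varpi'$.

\begin{proposition}\label{prop:quasi}
The following are equivalent.
\begin{enumerate}
\item The state $\varpi'$ extends to a normal state of $\scrM$.
\item There is a step function $d\mapsto\sigma_d\in\wh G$ with $\sum_d(1-c(\sigma_d;m_d,m'_d))<\infty$.
\item The GNS representations of $\varpi$ and $\varpi'$ are quasi-equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1). There is a nonzero $\eta\in\fH$ whose vector functional is dominated by $\varpi'$. Choose $b=a\la_g\in B_t$ with $\langle b\Omega,\eta\rangle\neq0$, where $a$ is a coefficient of some $\sigma\in\wh{G_t}$. For $s\geq t$, the Hilbert--Schmidt operator $E_s\eta$ satisfies $(E_s\eta)(E_s\eta)^*\leq h_s'$. So $E_s\eta=h_s'^{1/2}y_s$ for a contraction $y_s\in B_s$.

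We apply the Cauchy--Schwarz inequality to the positive form $(b,y)\mapsto\Tr(y^*h_s'^{1/2}bh_s^{1/2})$. Since $\la_g$ commutes with $h_s$, we obtain
\begin{align*}
|\langle b\Omega,\eta\rangle|^2&\leq\Tr(\bar a\,h_s'^{1/2}a\,h_s^{1/2})=\iint\overline{a(x)}\,a(z^{-1}x)\,\xi'_s(z)\overline{\xi_s(z)}\,dx\,dz\\
&=\|a\|_2^2\prod_{e\in\D(s)}c(\sigma_e;m_e,m'_e).
\end{align*}
The last step uses \eqref{equa:Schur} and the fact that $a$ is a coefficient of $\sigma^s$. The infinite product is thus nonzero, which is (2).

Assume (2), and view the step function as an element $\sigma\in\wh{G_t}$, with matrix coefficients $\sigma_{ij}\in L^\infty(G_t)$. For $s\geq t$, consider the vector
$$\eta_s:=n_\sigma^{-1/2}\big(h_s'^{1/2}\sigma_{ij}\big)_{i,j}\in\fH_s^{\oplus n_\sigma^2}.$$
Since $\sum_{i,j}|\sigma_{ij}|^2=n_\sigma$, it is a unit vector that implements $\varpi'$ on $B_s$. As a function, $\eta_s(x,z)=n_\sigma^{-1/2}\xi'_s(z)\,\sigma(q_t^s(z^{-1}x))$. Integrating out the new variables as in Lemma \ref{lem:key} gives, for $s'\geq s$,
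$$\langle\eta_{s'},\eta_s\rangle=\prod_{e\in\D(s')\setminus\D(s)}c(\sigma_e;m_e,m'_e).$$
So $(\eta_s)$ is a Cauchy sequence. Its limit implements $\varpi'$ on $\scrM_0$, and (1) holds. Condition (2) is symmetric in the two families, on replacing $\sigma$ by $\bar\sigma$. Hence $\varpi$ is also normal in the representation of $\varpi'$, and (3) holds. Finally, (3) clearly implies (1).
\end{proof}

\subsection{Extension of the Jones action}

\begin{proof}[Proof of Theorem \ref{theo:C}]
The state $\varpi\circ\alpha(v)$ is the one associated with the family $(m_{vd})_d$. The automorphism $\alpha(v)$ extends to $\scrM$ exactly when this state is quasi-equivalent to $\varpi$. So (1) follows from Proposition \ref{prop:quasi}.

If $\alpha(v)$ extends, then (1) and the inequality in \eqref{equa:Schur} give
\begin{equation}\label{equa:energy}
\sum_{d\in\D}\big\|\,|\xi_d|-|\xi_{vd}|\,\big\|_2^2<\infty.
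\end{equation}
By \eqref{equa:f}, $\sqrt{1-c_d(\sigma)}=\|f_\sigma^{1/2}|\xi_d|\,\|_2$ is a $\sqrt2$-Lipschitz function of $|\xi_d|$. Therefore $N_{vI}=N_I$ whenever $I$ and $vI$ are s.d.i.

Suppose now that the action of $F$ extends. The group $F$ maps any s.d.i.\ with closure in $(0,1)$ affinely onto any other \cite{CFP}. So all these intervals have the same subgroup $N_I=:N$. We claim that $N$ is open.

Take $I=[1/4,1/2)$, and choose $v_0,v_1\in F$ mapping $I$ affinely onto its left and right halves. Let $i_1,i_2,\dots$ be independent uniform bits. Define $d_0:=3/8$ and $d_n:=v_{i_n}d_{n-1}$. Then $d_n$ is uniformly distributed on the midpoints of the $2^n$ s.d.i.\ of length $2^{-n-2}$ in $I$. In particular, the $d_n$ are distinct. By \eqref{equa:energy} for $v_0$ and $v_1$,
$$\mathbf E\,\big\|\,|\xi_{d_{n+1}}|-|\xi_{d_n}|\,\big\|_2^2=O(2^{-n}).$$
So there is a path along which $|\xi_{d_n}|$ converges in $L^2(G)$ to a unit vector $\xi$. If $\sigma$ is summable on $I$, then $c_{d_n}(\sigma)\to1$. Hence $\int f_\sigma|\xi|^2=0$, and $\xi$ is supported on $\ker\sigma$. As $\wh G$ is countable, $\xi$ is supported on $N$. Thus $N$ has positive Haar measure, which proves the claim.

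We have $N_d=N$ for all $d\neq0$. If $G$ is infinite, then $N$ is nontrivial, and Theorem \ref{theo:A} gives (2). If $G$ is connected, then $N=G$. Every s.d.i.\ contains one with closure in $(0,1)$, so $N_I=G$ for all $I$. Then $\scrP=\scrL$ is finite and $\scrM$ is semifinite.

Finally, suppose that the action of $T$ extends. Using rotations, $N_I=N$ for every s.d.i.\ of length at most $1/4$, and hence for every s.d.i. Since
$$\sum_{\sigma\in\wh{G/N}}n_\sigma^2f_\sigma=[G:N]\,1_{G\setminus N},$$
we get $\sum_d\|1_{G\setminus N}\xi_d\|_2^2<\infty$. The function $1_N$ is a positive combination of characters that includes the trivial one. So $\xi'_d:=1_N\xi_d/\|1_N\xi_d\|_2$ is the vector attached to a strictly positive measure $m'_d$, and $\sum_d\|\xi_d-\xi_d'\|_2^2<\infty$. Replacing $(m_d)$ by $(m'_d)$ changes neither $\scrM$, by Proposition \ref{prop:quasi}, nor the groups $N_I$.

Convolution by $\xi'_d$ commutes with $\la(G)$. It also commutes with $L^\infty(G/N)$, because $\xi'_d$ is supported on the normal subgroup $N$. So the new state is a trace on every $B_t^\flat$. By Corollary \ref{cor:corner}, its support corner is finite and $\scrM$ is semifinite.
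\end{proof}

\begin{example}
Connectedness cannot be dropped from the statement on $F$ in Theorem \ref{theo:C}(3). Take $G=\Z/2\Z$ and $0<\mu<1$. Let $m_d=(1,\mu)/(1+\mu)$ for $d\in S:=\{1-2^{-j}:j\geq1\}$, and let $m_d$ be uniform otherwise. Every element of $F$ preserves $S$ up to a finite set, so the action of $F$ extends to $\scrM$. Every $N_d$ is trivial, and Theorem \ref{theo:A} shows that $\scrM$ is the Powers factor of type III$_\mu$. The state $\varpi$ is not faithful here.
\end{example}

\end{document}
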